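\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Roman{known}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{example}[lemma]{Example}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\C}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\Pt}{\mathcal P}
\newcommand{\Holant}{\operatorname{Holant}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\CSP}{\#\mathrm{CSP}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\title{Explicit Dichotomies for Bipartite Holant Problems\\
with Arbitrary Degrees and Complex Algebraic Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
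\begin{document}
\maketitle

\noindent\textbf{Abstract.}
We list the tractable cases of Boolean counting CSP in which the number of occurrences of each variable must lie in a prescribed set $D$. The constraints form an arbitrary finite set of complex algebraic signatures, and $D$ is any set with an element at least three. There are three tractable families: product signatures, a two-parameter family of locally affine signatures, and a family created by the degree restriction itself. All other cases are \#P-hard. We also list the tractable cases of $\Holant(\F\mid\G)$ when every signature on either side is symmetric or has arity at most three. This includes every cubic bipartite Boolean Holant problem. Both results contain Y.~Liu's dichotomy for one symmetric ternary signature against ternary equality. The proof passes to a closed orbit of the holographic action, where every unused tensor factor can be absorbed. Short trace calculations then treat all finite projective orders together, and no computer calculation is needed.

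\section{Introduction and the dichotomies}

A Holant sum assigns bits to the edges of a graph and multiplies local weights at its vertices. In the bipartite version, each side has its own set of weights, called signatures. If the right signatures are equalities, the right vertices are variables and their degrees are numbers of occurrences. Prescribing these degrees removes the usual ways to copy, pin, or sum out a variable.

Y.~Liu \cite{Liu} classified $\Holant(f\mid{=_3})$ for a single symmetric ternary signature $f$ with complex algebraic entries. We extend this theorem in two directions. Theorem~\ref{A} allows any finite set of left signatures and any set of right equalities with an arity at least three. Theorem~\ref{B} allows the right signatures to be other than equalities.

\subsection{The input problems and the computational model}

Let $V=\overline{\mathbb Q}^{\,2}$. A \emph{left signature} of arity $n\ge1$ is an element of $V^{\otimes n}$, and a \emph{right signature} is an element of $(V^*)^{\otimes n}$. Once a basis of $V$ is chosen, both are functions on $\{0,1\}^n$. We call their arguments \emph{ports}.

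Fix finite sets $\F$ of left signatures and $\G$ of right signatures. An instance of $\Holant(\F\mid\G)$ is a bipartite multigraph whose vertices carry signatures of the appropriate side, with one edge at each port. Its value is
\[
Z=\sum_{\sigma:E\to\{0,1\}}\ \prod_v f_v(\sigma|_{E(v)}).
\]
A change of basis, or holographic transformation, leaves $Z$ unchanged.

For a set $D$ of positive integers, put
\[
\CSP_D(\F)=\Holant(\F\mid\{{=_j}:j\in D\}).
\]
Here $D$ may be infinite. The multiples of $d$ give the problem usually written $\CSP^d(\F)$. Each algorithm or reduction computes exactly in one fixed number field. Hardness is under polynomial-time Turing reductions, and inputs need not be planar.

\subsection{The dichotomy for prescribed degrees}

The class $\Pt$ consists of the products of unary functions, binary equalities, and binary disequalities. The class $\A$ of \emph{affine} signatures consists of the functions $\lambda\,\mathbf 1_U(x)\,i^{Q(x)}$. Here $U$ is an affine subspace of $\mathbb F_2^n$, and $Q$ is an integer quadratic polynomial with even cross coefficients. For nonzero $\rho_0,\rho_1$, define
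\[
\A(\rho_0,\rho_1)=\Bigl\{f:\ f(x)\prod_j\rho_{\sigma_j}^{\,x_j}\in\A\ \text{ for every }\sigma\in\supp f\Bigr\}.
\]

Write $|\alpha|$ for Hamming weight. A signature has \emph{constant weight} if all strings in its support have the same weight. Such a signature is \emph{descending} if
\[
|\alpha\oplus\beta\oplus\gamma|\le|\alpha|\qquad\text{for all }\alpha,\beta,\gamma\in\supp f,
\]
and \emph{ascending} if the reverse inequality always holds. A \emph{paired restriction} of $f$ is its product with constraints of the forms $x_i=0$, $x_i=1$, and $x_i\ne x_j$, where each port occurs in exactly one constraint.

Suppose that $D$ is finite with maximum $k$, and that $\zeta^j=-1$ for all $j\in D$. Expand each $f\in\F$ in the basis $u=(1,\zeta)$, $w=(0,1)$, writing $0$ for $u$ and $1$ for $w$. We call $\F$ \emph{deficient at $\zeta$} if each $f$ of arity $n$ is then supported on strings of weight at most $n/k$. Its \emph{leading part} $f^\flat$ retains, in these coordinates, the strings of weight exactly $n/k$. For infinite $D$, no set is called deficient.

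\begin{main}[prescribed-degree dichotomy]\label{A}
Let $\F$ be a finite set of complex algebraic Boolean signatures. Let $D$ contain an integer at least three, and put $d=\gcd D$. Then $\CSP_D(\F)$ is in FP in each of the following cases, and is \#P-hard otherwise.
\begin{enumerate}
\item $\F\subseteq\Pt$.
\item $\F\subseteq\A(\rho_0,\rho_1)$ for some $\rho_0,\rho_1$ with $\rho_0^{4d}=\rho_1^{4d}=1$.
\item $\F$ is deficient at some $\zeta$, all leading parts are descending, and their paired restrictions either all lie in $\Pt$ or all lie in $\A$.
\end{enumerate}
\end{main}

Each condition is a finite test on the given tables. The case $D=\{1\}$ is trivial. The cases $D=\{2\}$ and $D=\{1,2\}$ are ordinary Holant problems, classified by Liu--Meng--Wang \cite{LMW}. Theorem~\ref{A} therefore covers every remaining $D$.

\subsection{The dichotomy with general signatures on both sides}

Regard $(\F,\G)$ as one vector in a representation of $\mathrm{GL}(V)$. The closure of its orbit contains a unique closed orbit \cite{PV}. We call a point of that orbit the \emph{core}; it is defined up to a change of basis. The value of an instance is a polynomial invariant, so passing to the core changes no value.

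By the Hilbert--Mumford theorem \cite[Theorem 1.4]{Kempf}, the core is a limit as $t\to0$ under matrices $\diag(t^a,t^b)$, in some basis and for some integers $a,b$. Concretely, give a string with $n_0$ zeros and $n_1$ ones the charge $an_0+bn_1$. All left support strings have nonnegative charge, and all right support strings have nonpositive charge. The core is obtained by deleting the strings of nonzero charge.

A signature is \emph{degenerate} if it is a tensor product of unaries or is zero. It is \emph{irreducible} if it is nonzero and does not factor across a nontrivial partition of its ports. Consider the following forms of a pair $(\F,\G)$.
\begin{itemize}
\item[(T1)] Every signature is a tensor product of signatures of arity at most two.
\item[(T2)] All signatures on one side are degenerate.
\item[(T3)] $\F\cup\G\subseteq\Pt$.
\item[(T4)] $\F\subseteq\A(\rho_0,\rho_1)$ and $\G\subseteq\A(\rho_0^{-1},\rho_1^{-1})$ for some nonzero $\rho_0,\rho_1$.
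\item[(T5)] Every left signature is a tensor product of signatures supported on strings with at most one $0$. Every right signature is a tensor product of signatures supported on strings with at most one $1$.
\item[(T6)] Every left signature is descending and every right signature is ascending. The paired restrictions of the members of $\F\cup\G$ either all lie in $\Pt$ or all lie in $\A$.
\end{itemize}

\begin{main}[symmetric and cubic bipartite dichotomy]\label{B}
Suppose that each member of $\F\cup\G$ is symmetric or has arity at most three. Then $\Holant(\F\mid\G)$ is in FP if the core has one of the forms \textup{(T1)--(T6)} in some basis, and is \#P-hard otherwise.

The same conclusion holds for arbitrary finite $\F,\G$ whose core contains at least one irreducible signature of arity at least three that is symmetric or ternary.
\end{main}

\subsection{Relation to earlier dichotomies}

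The theorem in \cite{Liu} follows the nonnegative and rational cases of Fan--Cai \cite{FC} and Cai--Fan--Liu \cite{CFL}. Li--Huang--Zheng \cite{LHZ} treated nonnegative ternary signatures without symmetry. Regular instances with one complex binary signature were classified in \cite{KC,YHF}. Cai--Lu--Xia \cite{CLX} treated $D=\{1,2,3\}$. For $\CSP^d$, Huang--Lu \cite{HL} classified symmetric signatures, and Lin \cite{Lin} proved a general dichotomy by structural conditions. Our classes $\A(\rho_0,\rho_1)$ and their algorithm extend the local affine class $\A(1,e^{\pi i/4})$ found by Cai--Lu--Xia \cite{CLXc} for $d=2$. Theorem~\ref{B} extends the symmetric dichotomy of Cai--Guo--Williams \cite{CGW}, which is the case $\G=\{=_2\}$ with symmetric $\F$.

Recent preprints of Zhou \cite{Zhou} and C.~Liu \cite{CLiu} give a decidable dichotomy for ordinary Holant on every finite domain. A bipartite Boolean problem can be encoded on the domain $V\oplus V^*$, so those results already imply that it is either in FP or \#P-hard. Their criteria test all four-port gadgets over the given signatures. Our contribution is to identify the tractable signatures themselves, as \cite{Liu} does in its special case. Our proofs use none of \cite{Liu,LMW,Zhou,CLiu}.

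Several tools come from earlier work. Orbit closures were applied to bipartite Holant by Cai--Young \cite{CY}, and Lemma~\ref{span} is a standard consequence of invariant theory that also appears in \cite[Theorem 2.1]{Zhou}. Lemma~\ref{ops} is a closed-orbit version of the decomposition lemma of Lin--Wang \cite{LW} and of the splitting technique in \cite{FC,Liu}. The use of entanglement classes follows Backens \cite{Backens}. Form (T5) comes from the Holant$^*$ classification \cite{CLXs}. For (T6), we use the Eulerian-orientation hardness theorem and padding method of Meng--Wang--Xia \cite{MWX}, and adapt the linear-programming algorithm of Guan--Shao--Shi \cite{GSS}.

\subsection{Proof organization and notation}

The \emph{pins} $\delta_0,\delta_1$ are the basis vectors, or the dual basis vectors on the right. Unaries are nonzero and are counted up to scalars. A signature is \emph{antipodal} if its support consists of two complementary strings. It is a \emph{generalized equality} if these strings are constant. We write $W_k=[0,1,0,\dots,0]$ for Exact-One of arity $k$.

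A signature of arity $k\ge3$ has \emph{equality type} if it becomes $=_k$ after a basis is chosen at each port. It has \emph{matching type} if it becomes $W_k$. For $k>3$ we require the same basis at every port. Every irreducible ternary signature has exactly one of these two types \cite{DVC}.

Section 2 constructs a class $\C$ of tensors that can be added without changing the complexity. Section 3 classifies the problem when $\C$ contains enough equalities. Sections 4 and 5 obtain those equalities from a signature of equality type. Section 6 treats matching type, and Section 7 treats the other symmetric signatures. Section 8 proves the two theorems. We use three published hardness results.

\begin{known}[Cai--Lu--Xia \cite{CLX}]\label{csp}
For finite $\mathcal H$, the unrestricted problem $\CSP(\mathcal H)$ is in FP if $\mathcal H\subseteq\Pt$ or $\mathcal H\subseteq\A$, and is \#P-hard otherwise.
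\end{known}

\begin{known}[Meng--Wang--Xia \cite{MWX}]\label{eo}
Let $\mathcal E$ be a finite set of signatures supported on strings with equally many zeros and ones. Then $\Holant(\mathcal E\mid{\ne_2})$ is \#P-hard unless both of the following hold.
\begin{enumerate}
\item For every $f\in\mathcal E$, the XOR of any three support strings lies in $\supp f$ or has more zeros than ones; or this statement holds with zeros and ones exchanged.
\item The functions $f\prod_{\{i,j\}\in M}\mathbf 1[x_i\ne x_j]$, for $f\in\mathcal E$ and perfect pairings $M$ of its ports, all lie in $\Pt$ or all lie in $\A$.
\end{enumerate}
\end{known}

\begin{known}[Vertigan \cite{Vertigan}]\label{tutte}
Evaluating the Tutte polynomial of a planar graph at $(3,3)$ is \#P-hard.
\end{known}

Nonzero members of $\Pt$ and $\A$ have affine support. Both classes are closed under products, pinning, and bit flips, and $\A$ is closed under affine substitutions \cite{CLX}.

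\subsection{Polynomial-time algorithms}

\begin{proposition}\label{alg}
Each of \textup{(T1)--(T6)} implies that $\Holant(\F\mid\G)$ is in FP.
\end{proposition}

\begin{proof}
Under (T1) or (T2), splitting vertices into tensor factors leaves paths and cycles, or stars. Theorem~\ref{csp} handles (T3).

Under (T4), all supports are affine. Gaussian elimination finds an edge assignment $\sigma$ of nonzero weight or shows that $Z=0$. On each edge $e$, multiply the left end by $\rho_{\sigma_e}^{x_e}$ and the right end by its inverse. The value is unchanged, and every signature is now affine.

Under (T5), split vertices into their factors. Direct an edge to its right end if it carries $1$, and to its left end otherwise. In an assignment of nonzero weight, each vertex receives at most one edge. A component with more edges than vertices thus has value zero. Every other component has at most one cycle and is evaluated directly.

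Assume (T6). For three strings of equal weight, let $a_r$ count the positions where only the $r$th string is $1$, and let $b_r$ count those where only it is $0$. Equality of the weights makes $t=a_r-b_r$ independent of $r$, and
\[
|\alpha\oplus\beta\oplus\gamma|-|\alpha|=2t.
\]
If $t=0$, the nonconstant positions split into complementary pairs. Three such support strings lie in the support of one paired restriction. That support is affine, so their XOR is again a support string.

Consider the linear program asking for a probability distribution $\mu_v$ on $\supp f_v$ at each vertex, with equal marginals at the two ends of each edge. If it is infeasible, then $Z=0$. Otherwise compute the set $S_v$ of strings that receive positive mass in some solution. Averaging gives a solution $\mu$ with supports exactly $S_v$.

Let $\mu'_v$ be the distribution of the XOR of three independent samples from $\mu_v$. Its marginal on an edge depends only on the old marginal, so $\mu'$ also agrees across edges. The total change in expected weight is therefore the same on both sides. It is nonpositive on the left and nonnegative on the right. Hence every triple in every $S_v$ has $t=0$, and $\mu'$ is feasible. It follows that $S_v$ is an affine subspace.

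The function $\sum_j(-1)^{x_j}$ is constant on $S_v$. By independence of characters, the nonconstant coordinates of $S_v$ split into complementary pairs. Replace $f_v$ by the corresponding paired restriction. Every assignment of nonzero weight uses strings in the sets $S_v$, so $Z$ is unchanged. Theorem~\ref{csp} now applies.
\end{proof}

\section{Gadgets, interpolation, and absorption on a closed orbit}

A tensor of type $(p,q)$ has $p$ left ports and $q$ right ports. A tensor of type $(n,n)$ is a matrix with rows indexed by its left ports; for $n=1$ it is called \emph{straddled}. The word signature is reserved for tensors with ports on one side only. For a finite set $S$ of tensors, $\Hol(S)$ is the problem of evaluating closed networks in which every edge joins a left port to a right port. A \emph{gadget} is such a network with dangling ports, and may contain bare wires. We call $S$ \emph{closed} if its $\mathrm{GL}(V)$-orbit is Zariski closed.

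\begin{lemma}[gadget span]\label{span}
Let $S$ be closed, with stabilizer $H$. The gadgets of each type span the $H$-invariant tensors of that type. Every nonzero $H$-invariant tensor $t$ has a gadget $t'$ of the opposite type with $\langle t,t'\rangle\ne0$.
\end{lemma}

\begin{proof}
Gadgets are $H$-invariant. Conversely, an invariant $t$ defines a regular equivariant map $gS\mapsto gt$ on the orbit. Since the orbit is closed, this extends to a polynomial map on the ambient space. The Reynolds operator makes the extension equivariant. By the first fundamental theorem for $\mathrm{GL}(V)$, it is a linear combination of gadgets. Evaluating at $S$ proves the first assertion. The stabilizer of a closed orbit is reductive, so the invariants of opposite types are dual spaces. See \cite{PV} for these facts.
\end{proof}

\begin{lemma}[three reductions]\label{ops}
Let $S$ be closed. Obtain $S'$ by adding one of the following:
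\begin{enumerate}
\item a scalar multiple of a gadget;
\item both factors of a nonzero tensor $a\otimes b\in S$;
\item a point $X$ of the Zariski closure of $\{cM^j:c\in\overline{\mathbb Q},\ j\ge1\}$, where $M\in S$ has type $(n,n)$.
\end{enumerate}
Then $S'$ is closed and $\Hol(S')\le_T\Hol(S)$.
\end{lemma}

\begin{proof}
In cases 1 and 3, the new tensor is fixed by the stabilizer $H$. The new orbit is then the graph of a regular map on the old orbit, and is closed. In case 2, consider all points of the old orbit together with a factorization of their distinguished tensor. This set is closed. The group $\mathrm{GL}(V)$ and the commuting rescalings $(a,b)\mapsto(sa,s^{-1}b)$ together act transitively on it. All its $\mathrm{GL}(V)$-orbits therefore have the same dimension, and so are closed.

The first reduction is substitution. For the second, $H$ acts on $a$ by a character $\chi$ and on $b$ by $\chi^{-1}$. Take an instance with $m$ copies of $a$ and $m'$ copies of $b$, say with $m\ge m'$. Its value is zero unless $\chi^{m-m'}=1$. If this condition holds, supply all these copies with $m$ copies of $a\otimes b$. When $m>m'$, the order $r$ of $\chi$ is finite and divides $m-m'$. Lemma~\ref{span} gives a fixed gadget with nonzero contraction against the invariant tensor $b^{\otimes r}$. Absorb the unused copies of $b$ in groups of $r$, and divide by the known factor.

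For the third reduction, the value of a network with $m$ copies of $X$ is linear in $X^{\otimes m}$. This vector lies in the span of the vectors $(M^j)^{\otimes m}$. They are the iterates of one linear map on a symmetric power of dimension $N=m^{O(1)}$, so the first $N$ of them span the rest. Solve for the coefficients and query the networks using the chains $M,\dots,M^N$. All numbers have polynomial bit length.
\end{proof}

In Sections 3--7, the pair $(\F,\G)$ is closed, and $\C$ is the set of tensors obtainable from it by finitely many of these operations. Any finite subset of $\C$ may be used in a reduction to $\Holant(\F\mid\G)$. Let $H$ now denote the stabilizer of all of $\C$.

\begin{corollary}\label{tools}
The class $\C$ has the following properties.
\begin{itemize}
\item[(a)] \textup{(Duality.)} Its members span the $H$-invariants of each type. Every nonzero linear combination of them has nonzero contraction with some member of $\C$.
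\item[(b)] If $M\in\C$ and $\operatorname{rank}M=\operatorname{rank}M^2$, then $\C$ contains the projection onto $\operatorname{im}M$ along $\ker M$, and the inverse of $M$ on this image. If the rank is two and $M$ has infinite projective order on its image, then $\C$ contains a linear combination of $M$ and $M^2$ of rank one.
\item[(c)] If $\C$ contains nonsingular binaries on both sides, then it contains the inverse of each of them.
\item[(d)] If $\C$ contains no unary, then its nonzero binaries are nonsingular, and its nonzero straddled matrices are invertible of finite projective order.
\end{itemize}
\end{corollary}

\begin{proof}
A descending chain of algebraic groups stabilizes, so $H$ is the stabilizer at some finite stage. Lemma~\ref{span} gives (a). A Zariski-closed subsemigroup of a general linear group is a group, which gives the first part of (b). For the second, the powers give infinitely many directions in a two-dimensional algebra. Their multiples are dense in it, and it contains a rank-one matrix. For (c), use $B^{-1}=(B'B)^{-1}B'$. Part (d) follows from (b) and factorization.
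\end{proof}

\section{Degrees modulo $k$}

Let $\Delta$ be the equality tensor of type $(2,2)$. Chains of $\Delta$ give the equality of type $(n,n)$ for every $n$. We say that $\C$ \emph{has equalities} in a basis if, after rescaling the basis vectors, it contains $\Delta$ and both the left and the right $=_k$ for some $k\ge2$. Attaching copies of $=_k$ then gives every equality of type $(p,q)$ with $p\equiv q\pmod k$.

A \emph{cube} in a signature $f$ is an affine map $c:\mathbb F_2^3\to\supp f$. Each coordinate of $c$ is one of the sixteen affine forms on $\mathbb F_2^3$. Put $\ell=y_1+y_2+y_3$. Let $a(c)$ and $b(c)$ count the coordinates equal to $\ell$ and $\ell+1$, respectively, and define
\[
\omega_f(c)=\prod_{y\in\mathbb F_2^3}f(c(y))^{(-1)^{|y|}}.
\]
The next lemma extends the familiar third-difference test for quadratic phases.

\begin{lemma}[cube test]\label{cube}
A signature $f$ with affine support lies in $\A(\rho_0,\rho_1)$ if and only if $\omega_f(c)=\rho_0^{4a(c)}\rho_1^{-4b(c)}$ for every cube $c$.
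\end{lemma}

\begin{proof}
For an affine form $\lambda$ with values in $\{0,1\}$, the sum $\sum_y(-1)^{|y|}\lambda(y)$ is $-4$ for $\lambda=\ell$, is $4$ for $\lambda=\ell+1$, and is zero otherwise. If $c(0)=\sigma$, multiplying $f$ by $\prod_j\rho_{\sigma_j}^{x_j}$ therefore multiplies $\omega_f(c)$ by $\rho_0^{-4a(c)}\rho_1^{4b(c)}$. Parametrize the support with origin $\sigma$. It remains to show that a nowhere-zero function $\varphi$ on $\mathbb F_2^r$ lies in $\A$ exactly when $\omega_\varphi=1$ on all cubes based at $0$.

Write $\varphi(z)=\prod_J\varphi_J^{\prod_{j\in J}z_j}$. The cube condition makes all second multiplicative differences constant, so $\varphi_J=1$ for $|J|\ge3$. The cubes with directions $(e_i,e_i,e_i)$ and $(e_i,e_i,e_j)$ give $\varphi_{\{i\}}^4=1$ and $\varphi_{\{i,j\}}^2=1$. Thus $\varphi\in\A$. Conversely, the pullback of an affine signature to a cube is affine, so its cubic coefficient is one.
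\end{proof}

\begin{proposition}\label{modk}
If $\C$ has equalities in a basis, then \textup{(T3)} or \textup{(T4)} holds in that basis, or $\Holant(\F\mid\G)$ is \#P-hard.
\end{proposition}

\begin{proof}
Rescaling the basis preserves (T3) and only changes the parameters of (T4). In a product of constraints, give a variable degree $+1$ for each occurrence in a member of $\F$, and $-1$ for each occurrence in a member of $\G$. Let $\mathcal H$ be the set of products in which every variable has degree divisible by $k$. The available equalities simulate $\CSP(\mathcal H')$ for every finite $\mathcal H'\subseteq\mathcal H$. By Theorem~\ref{csp}, we may assume $\mathcal H\subseteq\Pt$ or $\mathcal H\subseteq\A$. Note that the pointwise power $f^k$ lies in $\mathcal H$ for every $f\in\F\cup\G$.

\smallskip\noindent\textbf{The product case.}
Let $f\ne0$. Since $f^k\in\Pt$, its support is a Cartesian product over blocks $B_1,\dots,B_r$ of ports. Each block has one string or two complementary strings. With a second tuple of variables $z$, the function
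\[
f(x)\,f(z)^{r-1}\prod_{i=1}^r f(x_{B_i},z_{\overline{B_i}})^{k-1}
\]
lies in $\mathcal H$. Pin $z$ to a support string. On $\supp f$, each factor of the last product agrees with a nowhere-zero unary function of one variable. Dividing by these unaries gives $f\in\Pt$.

\smallskip\noindent\textbf{The affine case.}
All supports are affine. Give a cube $c$ in $f$ the degree $\pm(a(c),b(c))\in(\mathbb Z/k)^2$, with the plus sign for $\F$ and the minus sign for $\G$. We claim that if cubes $c_i$ in signatures $f_i$ have total degree zero, then $\prod_i\omega_{f_i}(c_i)=1$.

Introduce one variable $x_\lambda$ for each of the sixteen affine forms. A cube with coordinates $\lambda_1,\dots,\lambda_n$ defines the constraint $f[c]=f(x_{\lambda_1},\dots,x_{\lambda_n})$. For $I\subseteq\{1,2,3\}$, let $\pi_I$ set the coordinates outside $I$ to zero. Put $n_I=1$ for odd $|I|$ and $n_I=k-1$ for even $|I|$, and form
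\[
h=\prod_i\prod_I f_i[c_i\circ\pi_I]^{\,n_I}.
\]
If a coordinate of $c_i$ omits $y_j$, its degree contributions for $I$ and $I\cup\{j\}$, with $j\notin I$, cancel modulo $k$. The contributions of the coordinates $\ell$ and $\ell+1$ cancel by hypothesis. Thus $h\in\mathcal H\subseteq\A$. Apply Lemma~\ref{cube} to the cube $y\mapsto(\lambda(y))_\lambda$ in $h$. For $I\ne\{1,2,3\}$, the cube $c_i\circ\pi_I$ ignores a coordinate and has $\omega=1$. This proves the claim.

Consequently $\omega$ defines a character of the subgroup of $(\mathbb Z/k)^2$ generated by the degrees. Extend it to a character $(a,b)\mapsto\theta_0^a\theta_1^b$. Choose $\rho_0^4=\theta_0$ and $\rho_1^{-4}=\theta_1$. Lemma~\ref{cube} gives (T4).
\end{proof}

\section{Simultaneous treatment of all finite projective orders}

Fix $E$ equal to $=_3$ or to $W_k$ with $k\ge3$. For an array $T$ of the same arity, contract all indices except the $i$th:
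\[
M_i(T)(a,b)=\sum_y T(a,y)E(b,y).
\]
Here $a$ and $b$ occupy position $i$. Each $M_i(T)$ has trace $\langle T,E\rangle$. Call a family of arrays \emph{periodic} if, for each member $T$, every nonzero $M_i(T)$ is invertible of finite projective order, and applying its inverse to the $i$th index of $T$ gives another member.

\begin{lemma}\label{periodic}
If a periodic family contains $T$ with $\langle T,E\rangle\ne0$, then $E$ is $=_3$, and the family contains $=_3$.
\end{lemma}

\begin{proof}
Applying $M_1(T)^{-1}$, we may assume $M_1(T)=I$. All $M_i(T)$ then have trace two.

Suppose $E=W_k$. The $(0,1)$ entry of every $M_i(T)$ is $T(0,\dots,0)$, which is therefore zero. The eigenvalues of $M_i(T)$ are $c_i$ and $2-c_i$, where $c_i$ is the value of $T$ on the $i$th unit string. They have equal moduli, so $\operatorname{Re}c_i=1$. This contradicts $\sum_ic_i=2$ and $k\ge3$.

Now let $E$ be $=_3$. A matrix with unit diagonal and off-diagonal product $s$ has eigenvalues $1\pm\sqrt s$. If it has finite projective order, then $s$ is real and nonpositive, and $s=0$ only for the identity. We have $T_{000}=T_{111}=1$ and $T_{100}=T_{011}=0$. Put
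\[
p=T_{010},\quad p'=T_{101},\quad q=T_{001},\quad q'=T_{110}.
\]
Then
\[
M_2(T)=\begin{pmatrix}1&p'\\p&1\end{pmatrix},\qquad
M_3(T)=\begin{pmatrix}1&q'\\q&1\end{pmatrix},
\]
so $s=pp'\le0$ and $t=qq'\le0$. Obtain $T'$ by applying $M_2(T)^{-1}$ to the second index. Direct substitution gives
\[
M_1(T')=\frac1{1-s}\begin{pmatrix}1-s&-pq\\-p'q'&1-s\end{pmatrix}.
\]
Its off-diagonal product is $st/(1-s)^2\ge0$. Hence $st=0$. If $t=0$, then $q=q'=0$, so $T$ vanishes unless its first and third indices agree. In that case $T'$ is $=_3$. The case $s=0$ is symmetric.
\end{proof}

Let $\mathcal S$ be the set of tensors in $\C$ of type $(2,2)$ that are symmetric in their two right ports.

\begin{lemma}[two wires]\label{twowire}
Suppose $\C$ contains no unary and no nonzero symmetric right binary. Then $\mathcal S$ has no member of rank one. If $P\in\mathcal S$ has rank two, there is a basis in which $\Delta\in\C$ and the row space of $P$ is spanned by $\delta_0^{\otimes2},\delta_1^{\otimes2}$.
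\end{lemma}

\begin{proof}
A member of rank one would have a symmetric right binary as a factor. The row space of $P$ is the annihilator, among symmetric binaries, of some $u\otimes u'+u'\otimes u$. In a suitable basis, it is spanned by the two slices of $E$, where $E$ is $=_3$ if $u,u'$ are independent and $W_3$ otherwise. Put
\[
P_T=\sum_b T(\cdot,\cdot,b)\otimes E(\cdot,\cdot,b).
\]

The family $\{T:P_T\in\C\}$ is periodic. Indeed, $M_1(T)$ and $M_2(T)$ are partial traces of $P_T$, so Corollary~\ref{tools}(d) applies to them. The power $P_T^{j+1}$ corresponds to applying $M_3(T)^j$ to the third index. If $T\ne0$, its two slices are independent, so $P_T^2$ has the same rank as $M_3(T)$. A nonzero $M_3(T)$ is therefore invertible. It has finite projective order by Corollary~\ref{tools}(b), and its inverse is a multiple of a positive power.

Duality gives $X\in\C$ with $\tr(XP)\ne0$. Write $XP=P_T$. Since $\tr P_T=\langle T,E\rangle$, Lemma~\ref{periodic} applies and gives $\Delta$.
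\end{proof}

\section{Signatures of equality type}

\subsection{Two preparatory constructions}

\begin{lemma}[antipodal pair]\label{antipodal}
Suppose that, in one basis, $\C$ contains a left antipodal signature $f$ of arity $n\ge2$ and a right antipodal signature $g$ of arity $m\ge3$. If $m$ is odd or $g$ is a generalized equality, then $\C$ has equalities in that basis.
\end{lemma}

\begin{proof}
Take a closed network of copies of $f$ and $g$ with at least twelve edges. Make it connected by exchanging the endpoints of non-bridge edges in different components. Form a double cover whose vertices are the pairs consisting of an old vertex and one of its two support strings. Along each old edge, join the pairs that agree on that edge.

A component of the cover has exactly two assignments of nonzero weight, and they are complementary. If it has $N\ge12$ edges, it has at most $5N/6$ vertices. At least three edges thus lie outside a spanning tree, and two of them carry the same bit. Cutting these two gives $a\delta_0^{\otimes4}+b\delta_1^{\otimes4}$ of type $(2,2)$, with $ab\ne0$. Cutting only one gives $\diag(a,b)$. Composing with its inverse yields $\Delta$. We can now implement any variable with equally many left and right ports.

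Let a support string of $g$ have $p$ zeros and $q$ ones, with $p>q$. Write $g(x,y)$ for the constraint with $x$ at the zeros and $y$ at the ones. Define $f(x,y)$ in the same way from a support string of $f$, and put $\varphi=f(x,y)f(y,x)$. With $k=n(p-q)$, the products
\[
g(x,y)^n\varphi^{\,q}\qquad\text{and}\qquad g(y,x)^n\varphi^{\,p}
\]
have degree zero in $y$, and degrees $-k$ and $k$ in $x$. Unless both $f$ and $g$ are generalized equalities, each product either forces $y\ne x$ or does not involve $y$. Sum over $y$ when it occurs, and leave $k$ ports dangling at $x$. This gives generalized equalities of arity $k$ on both sides. If $f$ and $g$ are both generalized equalities, use $f(x,\dots,x)^m$ and $g(x,\dots,x)^n$ instead.

Rescale the basis to make the right signature $=_k$. Joining it to the left one along $k-1$ ports gives a diagonal matrix, whose inverse removes the left weights.
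\end{proof}

\begin{lemma}[obtaining a binary]\label{binary}
Suppose $\C$ contains a unary, a nondegenerate left signature, and a nonsingular right binary, but no nonsingular left binary. Then in some basis all unaries of $\C$ are pins, all its nonsingular right binaries are antidiagonal, and it contains a left generalized equality of arity at least three.
\end{lemma}

\begin{proof}
Let $f\in\C$ be an irreducible left signature of least arity $n\ge2$. Then $n\ge3$, and contracting any port with a right unary gives a degenerate signature. By duality, the left and right unaries span dual spaces.

Suppose there is only one unary on each side. Choose the basis so that both are $\delta_0$. Pinning any port of $f$ to $0$ gives a multiple of $\delta_0^{\otimes(n-1)}$, so $f$ is a generalized equality. For the same reason, every right binary is diagonal.

Otherwise choose the basis so that both right pins belong to $\C$. Then
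\[
f=\delta_0\otimes a_2\otimes\dots\otimes a_n+\delta_1\otimes b_2\otimes\dots\otimes b_n,
\]
and irreducibility makes $a_i,b_i$ independent. Every right unary kills $a_i$ or $b_i$, since otherwise its contraction at port $i$ would be irreducible. Hence $a_i,b_i$ are the two pins, $f$ is antipodal, and there is no further right unary. A nonsingular right binary maps left unaries injectively to right unaries. Thus the left unaries are exactly the pins, and every such binary is diagonal or antidiagonal.

In either case, $\C$ has no left antipodal signature of arity $n-2$. Such a signature would contradict minimality or would be a unary other than a pin. Two ports of $f$ carry equal bits, and closing them would produce one if a nonsingular right binary were diagonal. These binaries are therefore antidiagonal. Closing two ports with different bits is then excluded for the same reason, so $f$ is a generalized equality.
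\end{proof}

\subsection{Equalities on both sides}

\begin{proposition}\label{ghz}
Suppose $\C$ contains a right signature $g$ of equality type and a nondegenerate left signature. Then $\C$ has equalities in some basis. If $g$ is $=_k$, this is the given basis.
\end{proposition}

\begin{proof}
Let $k$ be the arity of $g$, and let $\beta^i_0,\beta^i_1$ be its basis at port $i$. In each case we verify the hypothesis of Lemma~\ref{antipodal}.

\smallskip\noindent\textbf{Case 1: no unary, and $k=3$.}
Written in the port bases, the left ternary members of $\C$ form a periodic family. Duality and Lemma~\ref{periodic} give $L=\sum_b\beta^1_b\otimes\beta^2_b\otimes\beta^3_b\in\C$. Join ports $1,3$ of $L$ to ports $2,3$ of $g$. The resulting straddled matrix is
\[
M=\sum_b\langle\beta^{2*}_b,\beta^1_b\rangle\ \beta^2_b\otimes\beta^{1*}_b,
\]
where a star denotes the dual basis. If $M=0$, the first two bases agree up to order and scale. Otherwise $M$ is invertible and carries the first basis to the second, up to scale. In that case attach $M$ to port 2 of $g$ and $M^{-1}$ to port 2 of $L$. Treat port 3 in the same way. Both signatures become antipodal in the first basis.

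\smallskip\noindent\textbf{Case 2: no unary, and $k>3$.}
Suppose $\C$ contains a nonzero left binary $B$. If $B$ is antidiagonal, it is antipodal. Otherwise close pairs of ports of $g$ with $B$ until at most two ports remain. The result is nonzero, so it must be a nonsingular diagonal binary. Its inverse is a left antipodal signature.

If there is no nonzero left binary, then by duality there is no nonzero right binary. Choose $L\in\C$ with $\langle L,g\rangle\ne0$. Joining $k-2$ corresponding ports gives a nonzero member of $\mathcal S$ whose rows lie in the span of $\delta_0^{\otimes2},\delta_1^{\otimes2}$. Lemma~\ref{twowire} gives $\Delta$. Use it to restrict $L$ to constant strings. The restriction is nonzero and has no unary factor, so it is a generalized equality.

\smallskip\noindent\textbf{Case 3: some left unary $u$ has two nonzero coordinates in a port basis.}
Call that port $1$. Contracting $k-3$ ports with $u$ leaves a ternary signature $g'$ of equality type. The binary $B=g'(u,\cdot,\cdot)$ is nonsingular.

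We claim that $\C$ has a nonsingular left binary. Otherwise use the basis of Lemma~\ref{binary}. Since all unaries are pins and $B$ is antidiagonal, duality shows that both left pins are available. No two support strings of $g'$ are at distance one, and any two at distance two have equal weight. Thus $g'$ is antipodal or has constant weight. The first alternative makes $B$ singular, because $u$ is a pin. The second gives $g'$ matching type. Both are impossible.

Hence $B^{-1}\in\C$. Arrange $m$ copies of $g'$ in a cycle, joining each port 3 to the next port 2 through $B^{-1}$. In the port bases,
\[
g'(x,\cdot,\cdot)B^{-1}=\diag(x_0/u_0,\ x_1/u_1).
\]
The cycle is therefore a right generalized equality of arity $m$ in the first basis. Use $m=3$ and the inverse of the binary obtained for $m=2$.

\smallskip\noindent\textbf{Case 4: left unaries exist, and each is a basis vector at every port.}
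Suppose there are two of them, and take them as pins. Then $g$ is antipodal and supplies both right pins. In an irreducible left signature of arity at least two, take two support strings at least distance and pin the ports where they agree. The result is antipodal. Its arity is at least two, because all left unaries are pins.

If there is only one left unary, choose the basis so that the only unary on each side is $\delta_0$. Let $f$ be an irreducible left signature of least arity at least two. Pinning any port of $f$ or $g$ to $0$ gives a degenerate signature, hence a multiple of a tensor power of $\delta_0$. Both $f$ and $g$ are therefore generalized equalities.

When $g$ is $=_k$, the final basis in every case is the given one up to order and scale.
\end{proof}

\section{Signatures of matching type}

Throughout this section, $\C$ contains a nondegenerate left signature and a right signature of matching type. It contains no signature of equality type on either side.

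\subsection{A common isotropic direction}

\begin{lemma}\label{triangle}
The class $\C$ contains nonsingular binaries on both sides and an irreducible right ternary. For every irreducible right ternary $E\in\C$, there are independent left unaries $u,p\in\C$ with the following properties. The signature $E$ vanishes when any two ports receive $p$, and $R(p,p)=0$ for every nonsingular right binary $R\in\C$.
\end{lemma}

\begin{proof}
If there were no unary, the left signatures of the appropriate arity would form a periodic family for $W_k$ in the port bases. This contradicts duality and Lemma~\ref{periodic}. So there is a left unary $u$.

For a signature of matching type, let $p_i$ be the vector $\delta_1$ of the basis at port $i$, and let $\pi_i$ be the dual basis vector that kills it. If $\pi_1(u)=0$, contraction at port 1 gives a multiple of $\pi_2\otimes\dots\otimes\pi_k$. Duality then supplies a unary not killed by $\pi_2$. After renumbering, we may assume $\pi_1(u)\ne0$. Contracting $k-3$ ports with $u$ leaves an irreducible ternary. One more contraction gives a nonsingular right binary. Lemma~\ref{binary} now gives a nonsingular left binary.

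Let $E\in\C$ be any irreducible right ternary. It has matching type, and in its port bases
\[
E_x=E(x,\cdot,\cdot)=\begin{pmatrix}x_1&x_0\\x_0&0\end{pmatrix}.
\]
Join three copies in a triangle through a nonsingular left binary $B$. The result is cyclically symmetric, and hence symmetric on three Boolean ports. Its cubic form is
\[
\tr\bigl((E_xB)^3\bigr)=\tau\,(\tau^2+3x_0^2\det B),\qquad
\tau=B_{00}x_1+(B_{01}+B_{10})x_0.
\]
If $B_{00}\ne0$, this has three distinct linear factors, so the triangle has equality type. Hence $B_{00}=0$.

Varying the order of the ports gives $B(\pi_i,\pi_j)=0$ for all $i\ne j$. Since $B$ is nonsingular, all $\pi_i$ are multiples of one covector $\pi$, and all $p_i$ are multiples of one vector $p$. Moreover $B\pi$ is a multiple of $p$. Every nonsingular right binary $R$ is the inverse of such a $B$, so $R(p,p)=0$.

As above, choose $u$ with $\pi(u)\ne0$. Closing two ports of $E$ with $E_u^{-1}$ gives the unary $x\mapsto2x_0/u_0$. Thus $\pi\in\C$, and consequently $p\in\C$.
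\end{proof}

Fix one such $E$, and take $\delta_0=u$ and $\delta_1=p$ as the basis. Then $E$ is supported on strings of weight at most one. Let $c=E_{000}$, and let $c_1,c_2,c_3$ be its values on the unit strings. These three are nonzero by irreducibility. The binary
\[
R=E(\delta_0,\cdot,\cdot)=\begin{pmatrix}c&c_3\\c_2&0\end{pmatrix}
\]
and its inverse convert between left and right signatures in $\C$. The conversion matches the left pin $\delta_1$ with the right pin $\delta_0$. It therefore exchanges the two conditions in (T5).

\subsection{The cases leading to (T5)}

\begin{lemma}\label{tfive}
If $\C$ has a left unary other than the pins, or if $c\ne0$, then \textup{(T5)} holds.
\end{lemma}

\begin{proof}
It suffices to treat the right signatures of $\C$. Suppose first that $u'=\delta_0+z\delta_1\in\C$ with $z\ne0$. Then
\[
R^{-1}E(u',\cdot,\cdot)=\begin{pmatrix}1&0\\zc_1/c_3&1\end{pmatrix},
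\]
so there are infinitely many left unaries.

Let $g\in\C$ be an irreducible right signature of arity at least two. Select two ports, and contract the others with indeterminate vectors to obtain a matrix $X$. Its determinant is not identically zero; this is the observation of Popescu--Rohrlich \cite{PR}. Indeed, otherwise unique factorization would write $X$ as a polynomial column times a polynomial row. By multilinearity, these would involve disjoint sets of ports, and $g$ would factor. Lemma~\ref{triangle} gives $X_{11}\det X=0$ for all choices of available unaries, hence identically. So $X_{11}=0$. Since the two ports were arbitrary, $g$ is supported on strings of weight at most one.

Now suppose the left unaries are exactly the pins and $c\ne0$. The right unaries are then $(1,0)$ and $(1,\gamma)$, where $\gamma=c_3/c\ne0$. Since $R(\delta_0,\delta_0)\ne0$, Lemma~\ref{triangle} shows that every irreducible right ternary is supported on strings of weight at most one.

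Pin all but one port of a nonzero right signature $g$. The list of unaries shows that its support is closed under changing a $1$ to a $0$, and that $g(\alpha)=g(0,\dots,0)\gamma^{|\alpha|}$ on the support. No pinning can give a ternary with five or seven support strings, because such a ternary is irreducible. A minimal nonsupport string of weight at least three would give seven strings. Hence the support consists of the independent sets of a graph on the ports that can carry $1$. An induced path on three vertices would give five strings. This graph is therefore a disjoint union of cliques, and $g$ factors as required.
\end{proof}

\subsection{The constant-weight case}

\begin{lemma}\label{tsix}
If the left unaries are exactly the pins and $c=0$, then \textup{(T6)} holds in this basis or $\Holant(\F\mid\G)$ is \#P-hard.
\end{lemma}

\begin{proof}
The right unaries are also exactly the pins. By Lemma~\ref{triangle}, all nonsingular binaries on either side are antidiagonal.

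Suppose a signature in $\C$ has support strings of different weights. Choose such a pair at least distance, and pin the ports where they agree. A third surviving string would be closer to both and would differ in weight from one of them. So the result is antipodal. Closing pairs of ports with different bits leaves a generalized equality of positive arity. This is a unary other than a pin, a diagonal nonsingular binary, or a signature of equality type. All three are excluded, so every signature has constant weight.

Pinning $E$ gives antidiagonal binaries $R_{ij}$ with entry ratios $c_i/c_j$. The product $R_{12}R_{13}^{-1}R_{23}$ has ratio one. Thus $\ne_2$ is available on both sides.

Move the members of $\G\cup\{E\}$ to the left through $\ne_2$, which flips every bit. Pad these signatures and the members of $\F$ with pins until their support strings have equally many zeros and ones. Call the resulting set $\mathcal E$. Then $\Holant(\mathcal E\mid{\ne_2})$ reduces to our problem, so we may assume both conditions of Theorem~\ref{eo}.

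The flipped $E$ has support $\{011,101,110\}$, whose XOR has smaller weight. Condition 1 therefore makes every member of $\mathcal E$ descending. Hence $\F$ is descending and $\G$ is ascending.

Finally, consider a nonzero paired restriction of a member of $\F\cup\G$. After flipping and padding, it has equally many ports pinned to $0$ and to $1$. Pair these ports with each other. The restriction is then obtained by pinning one of the functions in condition 2. This proves the remaining requirement of (T6).
\end{proof}

\section{The remaining symmetric signatures}

Let $\Pi$ be the projection of $V\otimes V$ onto the symmetric tensors along $\varepsilon=\delta_0\otimes\delta_1-\delta_1\otimes\delta_0$. The next reduction is the classical medial-graph identity \cite{LV}. Similar reductions are used in \cite{HL,CGW}.

\begin{lemma}\label{symmetrizer}
$\Hol(\{\Pi\})$ is \#P-hard.
\end{lemma}

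\begin{proof}
Let $G$ be a connected plane graph. Orient its medial graph so that incoming and outgoing edges alternate around each vertex, and place $2\Pi=I+\mathrm{swap}$ at every vertex. Expansion selects one of the two noncrossing transitions at each vertex, or equivalently a set $A\subseteq E(G)$. If $(V(G),A)$ has $\kappa(A)$ components, this leaves $2\kappa(A)+|A|-|V(G)|$ closed wires. Each has value two. The sum is $2T_G(3,3)$, and Theorem~\ref{tutte} applies.
\end{proof}

\begin{proposition}\label{symmetric}
Suppose $\C$ contains an irreducible symmetric right signature of arity at least three. Then $\C$ contains a right signature of equality or matching type, or $\Holant(\F\mid\G)$ is \#P-hard.
\end{proposition}

\begin{proof}
Assume that neither type occurs, and choose such a signature $g$ of least arity $k$. Then $k\ge4$. A reducible symmetric signature is a multiple of a tensor power of one unary, since its partition into irreducible factors is invariant under all permutations.

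No nonzero symmetric left binary $u\otimes u'+u'\otimes u$ annihilates $g$. Otherwise $g$ would have equality type if $u,u'$ are independent, and matching type if they are proportional. It follows that $\C$ has no unary. For a left unary $u$, minimality would give $g(u,\cdot)=\lambda v^{\otimes(k-1)}$, and we could take $u'\in\ker v$.

\smallskip\noindent\textbf{Case 1: $\C$ has a nonzero symmetric right binary.}
Its inverse $B$ lies in $\C$ by Corollary~\ref{tools}. Closing two ports of $g$ with $B$ gives a nonzero symmetric signature with no unary factor. Minimality forces $k=4$. The matrix $(B\otimes B)g$ has kernel spanned by $\varepsilon$, and its image is the space of symmetric tensors. Corollary~\ref{tools}(b) gives $\Pi\in\C$, so the problem is hard.

In the other two cases there is no such binary, and $\mathcal S$ has no member of rank one. For a left signature $L\in\C$ of arity $k$, let $P_L\in\mathcal S$ be its contraction with $g$ along the last $k-2$ ports.

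\smallskip\noindent\textbf{Case 2: $\mathcal S$ has a member of rank two.}
Lemma~\ref{twowire} gives a basis with $\Delta\in\C$. The stabilizer $H$ then consists of diagonal and antidiagonal matrices.

Suppose $H$ is finite, and let $m\ge3$ be a multiple of its order. The average of the right signature $\delta_0^{\otimes m}$ over $H$ is nonzero at $0^m$. By Corollary~\ref{tools}(a), so is some right signature in $\C$. Its restriction to constant strings is a generalized equality, contrary to our assumption.

Thus $H$ is infinite. Only finitely many scalars fix $g$, so $H$ contains a nonscalar diagonal torus. Every matrix of type $(2,2)$ in $\C$ therefore preserves Hamming weight.

The restriction of $g$ to $x_1\ne x_2$ is nonzero, and is a difference of two members of $\C$. Duality gives $L$ such that $P=P_L$ has a nonzero weight-one block. This block has the form $w\otimes(1,1)$ with $w\ne0$. The entries $P(00;00)$ and $P(11;11)$ are not both zero, since $P$ does not have rank one. Both are nonzero, since $\Delta P$ does not have rank one. Hence
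\[
h(a,b,c,d)=P(ab;cd)\,P(cd;ab)
\]
has $2+|\supp w|^2\in\{3,6\}$ support strings, and lies in neither $\Pt$ nor $\A$. Each argument of $h$ uses one left port and one right port. Chains of $\Delta$ thus simulate the hard problem $\CSP(h)$.

\smallskip\noindent\textbf{Case 3: every nonzero member of $\mathcal S$ has rank three.}
Duality gives a nonzero $P_L$. Its square has rank at least two, hence three. Corollary~\ref{tools}(b) gives a projection
\[
P=I-\varepsilon\otimes\phi\in\mathcal S,\qquad \phi(\varepsilon)=1.
\]
Its partial trace $M$ over the second wire has trace three, and so has finite projective order. Choose a basis with $M=\diag(2-\alpha,2-\beta)$, and normalize $\varepsilon$ in that basis. Then
\[
\phi_{00}=\phi_{11}=0,\qquad\phi_{01}=\alpha,\qquad\phi_{10}=-\beta,\qquad\alpha+\beta=1.
\]
The eigenvalues of $M$ have equal moduli. Thus $\alpha=\frac12+iy$ and $\beta=\frac12-iy$ with $y$ real, and $M^{-1}$ is a multiple of $N=\diag(1+\alpha,1+\beta)$. The nonzero eigenvalues of $(N\otimes I)P\in\mathcal S$ are
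\[
\tfrac32+iy,\qquad\tfrac32-iy,\qquad(1+\alpha)\beta+(1+\beta)\alpha=\tfrac32+2y^2.
\]
If $y\ne0$, the last has strictly largest modulus. The normalized powers then converge to a member of $\mathcal S$ of rank one, which is excluded. So $y=0$ and $P=\Pi$. Lemma~\ref{symmetrizer} gives hardness.
\end{proof}

\section{Complete coverage}

\subsection{Proof of Theorem B}

\begin{proof}
Replace the pair by its core. This preserves values, arities, and symmetry. Proposition~\ref{alg} gives the algorithms.

Suppose none of the six forms holds in any basis. Under either hypothesis of the theorem, the core contains an irreducible signature of arity at least three that is symmetric or ternary. Under the first hypothesis this follows from the failure of (T1). Since (T2) fails, both sides contain nondegenerate signatures. Exchanging the sides preserves the list of forms up to a bit flip, so the preceding results apply to either side.

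By Proposition~\ref{symmetric} and the classification of ternary signatures, we may assume that $\C$ contains a signature of equality or matching type. If equality type occurs, Propositions~\ref{ghz} and~\ref{modk} give hardness. Otherwise Lemmas~\ref{tfive} and~\ref{tsix} give hardness.
\end{proof}

\subsection{Proof of Theorem A}

\begin{proof}
The first two cases use the algorithms for (T3) and (T4). These handle equalities uniformly in their arity, and
\begin{equation}\label{roots}
({=_j})\in\A(\rho_0^{-1},\rho_1^{-1})\quad\Longleftrightarrow\quad\rho_0^{4j}=\rho_1^{4j}=1.
\end{equation}

\smallskip\noindent\textbf{Deficient sets.}
In the basis $u,w$, apply $\diag(t,t^{1-k})$ and let $t\to0$. Each $f$ tends to $f^\flat$. On a string of weight $m$, the value of $=_j$ is multiplied by $t^{km-j}$. This value is zero for $m=0$ and nonzero for $m=1$. Hence $=_k$ tends to a nonzero multiple of $W_k$, and the smaller equalities tend to zero. Consequently
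\[
\CSP_D(\F)\equiv_T\Holant(\F^\flat\mid W_k),\qquad\F^\flat=\{f^\flat:f\in\F\}.
\]
The signature $W_k$ is ascending, and its paired restrictions lie in $\Pt\cap\A$. Condition 3 is therefore exactly (T6) for this pair, and it gives an algorithm.

Suppose that condition fails. Some $f^\flat$ then has at least two support strings, and is nondegenerate because it has constant weight. We check that $(\F^\flat,\{W_k\})$ is closed. Differentiate the standard squared norms at the identity of $\mathrm{GL}_2(\mathbb C)$ in a direction $X$. A leading part of arity $n$ contributes
\[
\frac{2n}{k}\,\|f^\flat\|^2\operatorname{Re}\bigl((k-1)X_{00}+X_{11}\bigr).
\]
The right signature contributes a negative multiple of the same linear form. After rescaling $W_k$, the total derivative is zero. By the Kempf--Ness theorem \cite{KN}, a vector with this property has a closed orbit.

Every member of this pair is an eigenvector of all invertible diagonal matrices. The operations of Lemma~\ref{ops} preserve this property; for the third, note that a matrix with a nontrivial character is nilpotent. Thus every signature in $\C$ has constant weight. No such signature has equality type: an irreducible ternary one has matching type, and a symmetric one of arity at least three is a monomial with a repeated factor.

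Section 6 therefore applies. All unaries are pins, so its basis is the present one up to order and scale, and $c=0$. Condition (T6) fails in the present order by assumption. It fails in the other order because the flipped $W_k$ is not ascending. Lemma~\ref{tsix} gives hardness.

\smallskip\noindent\textbf{All other sets.}
Suppose $\F$ is not deficient and conditions 1 and 2 fail. If $D$ is infinite, replace it by a finite subset with the same gcd and with maximum exceeding two and every arity in $\F$. Deficiency for that subset would make every signature degenerate, so $\F$ remains nondeficient. Put $k=\max D$ and $\G=\{{=_j}:j\in D\}$.

We claim that $(\F,\G)$ is closed. Otherwise it has a limit under $\diag(t^a,t^b)$ in some basis $u,w$, with $a\ge b$ and $(a,b)\ne(0,0)$. A left support string of length $n$ and weight $m$ satisfies
\[
a(n-m)+bm\ge0.
\]
Thus $a\ge0$. If $a=0$, every left signature is a multiple of a tensor power of $u$, contrary to $\F\not\subseteq\Pt$. So $a>0$.

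Convergence on the right now forces $({=_j})(u,\dots,u)=0$ for every $j\in D$. Hence $u$ is a multiple of $(1,\zeta)$ with $\zeta^j=-1$ for all these $j$. The covector $({=_k})(u,\dots,u,\cdot)$ is nonzero, so it does not kill $w$. This gives $(k-1)a+b\le0$. The two inequalities imply $m\le n/k$. This support condition does not depend on the choice of $w$. Thus $\F$ is deficient, a contradiction.

Proposition~\ref{ghz} now gives equalities in the original basis. Form (T3) fails by assumption, and (T4) would imply condition 2 by \eqref{roots}. Proposition~\ref{modk} gives hardness.
\end{proof}

\section{The role of the exact degree restriction}

For nondeficient $\F$, the criterion of Theorem~\ref{A} depends only on $\gcd D$. In particular, for $k\ge3$, exactly $k$ occurrences give the same classification as any multiple of $k$ occurrences.

For odd $d$, one may take $\rho_0=\rho_1$ in condition 2. To see this, write the formula of Lemma~\ref{cube} as $\omega=\theta_0^a\theta_1^b$. Replacing $y_1$ by $y_1+1$ inverts $\omega$ and exchanges $a$ and $b$. Hence $(\theta_0\theta_1)^{a+b}=1$. Since $\theta_0\theta_1$ has odd order, one of its powers $\nu$ is a square root of it. Dividing both $\theta_i$ by $\nu$ preserves the formula and makes their product one.

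For a symmetric ternary signature and $D=\{3\}$, a nonzero leading part is a multiple of $W_3$ and is not descending. The tractable signatures are thus the product signatures and the affine signatures twisted by a twelfth root of unity. This is the list in \cite{Liu}. Without symmetry, the third family is needed already for one ternary signature.

\begin{example}
Let
\[
f=(1,-1)\otimes\begin{pmatrix}0&1\\2&-3\end{pmatrix}.
\]
Then $\CSP_{\{3\}}(f)$ is in FP, while $\CSP_{\{3,9\}}(f)$ is \#P-hard.
\end{example}

\begin{proof}
With $u=(1,-1)$ and $w=(0,1)$, we have $f=u\otimes(u\otimes w+2w\otimes u)$. For $D=\{3\}$, it is deficient at $-1$. Its leading part is supported on $\{001,010\}$ and satisfies condition 3. For $D=\{3,9\}$, a deficient ternary signature must be degenerate, which $f$ is not. The original support has six strings, so conditions 1 and 2 also fail.
\end{proof}

We do not obtain a list for every pair $(\F,\G)$. Theorem~\ref{B} does not address cores whose irreducible signatures of arity at least three are all asymmetric and of arity at least four. Our reductions also do not preserve planarity.

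\end{document}
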